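\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\DeclareMathOperator{\KP}{K}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\let\le=\leqslant
\let\ge=\geqslant

\title{A Short Proof of the Precise Expression\\ for the Information Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prefix information distance between strings $x$ and $y$ is the length of a shortest self-delimiting program that transforms each of them into the other. Bauwens proved that for $n$-bit strings it equals $\max(\KP(x\cnd y),\KP(y\cnd x))+O(1)$ whenever this maximum is at least $1.01\log n$. We give a short proof, which also lowers the threshold to $\log n$. It combines the Kraft--Chaitin lemma, one application of Hoeffding's inequality, and a greedy rule based on medians. We also shorten the proof that the equality fails for smaller distances, and observe that the threshold cannot be lowered to $0.99\log n$.
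\end{abstract}

\section{Introduction}

The conditional Kolmogorov complexity of $y$ given $x$ counts the bits of a shortest program that turns $x$ into~$y$. Bennett, G\'acs, Li, Vit\'anyi, and Zurek~\cite{bglvz} asked how long a program must be if it should also turn $y$ into~$x$, and called this length the \emph{information distance}. They showed that the second task is almost free: with logarithmic precision, the distance is
\[
  \E(x,y)\;=\;\max\big(\KP(x\cnd y),\KP(y\cnd x)\big),
\]
where $\KP$ denotes prefix complexity. Their proof connects close strings by edges, colors the edges greedily, and uses the color of an edge as its program.

For plain complexity this argument has precision $O(1)$, see~\cite{vitanyi}. The prefix case is harder, because the programs used at one string have different lengths and none may be a prefix of another. The main theorem of Bauwens~\cite[theorem 1.1]{bauwens}, see also~\cite{stacs}, says that the precision is nevertheless $O(1)$ for $n$-bit strings with $\E(x,y)\ge 1.01\log n$. It holds for all 4 versions of the prefix distance, which we recall in section~\ref{sec:def}. Our goal is a simple proof of this theorem. We obtain it in a slightly stronger form.

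\begin{theorem}\label{th:exact}
For all $n\ge1$ and all $n$-bit strings $x$ and $y$, each prefix information distance is at most $\max(\E(x,y),\log n)+O(1)$. Hence, each of them equals $\E(x,y)+O(1)$ when $\E(x,y)\ge\log n$.
\end{theorem}

\noindent
From~\cite{bauwens} we keep the formulation as a game and the following idea. Each string divides the space of programs into random regions, each region serves one program length, and intersections of 2 or 3 regions of different strings have about the expected size. In~\cite{bauwens}, an attempt to find a program in such an intersection may fail. One of the strings is then blamed, the blame is bounded using an additional extractor-like property of the regions, and up to 2 more attempts are made in extra regions. Finally, the whole strategy is run twice, for 2 ranges of lengths.

These steps become unnecessary after 2 changes. First, we choose programs by a median rule that never fails. Its analysis is a few lines of counting and uses only the sizes of the intersections. Second, our regions are preimages under hash functions that respect prefixes, so the Kraft--Chaitin lemma handles all lengths at once.

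\bigskip
\noindent
Bauwens also proved that some threshold is needed~\cite[theorem 1.2]{bauwens}, with a gap of the size given below (see the remark at the end of section~5.2 there). We include a short proof of this result too. It locates the counterexamples, and so shows that the coefficient of $\log n$ in theorem~\ref{th:exact} is optimal.

\begin{theorem}\label{th:gap}
For all large $n$, some $n$-bit strings $x$ and $y$ satisfy $\E(x,y)=(1-o(1))\log n$, while each of their prefix information distances is at least $\E(x,y)+\log\log n-O(\log\log\log n)$.
\end{theorem}

\noindent
Section~\ref{sec:def} contains the definitions and 2 standard tools. The theorems are proven, independently of each other, in sections~\ref{sec:exact} and~\ref{sec:gap}. Section~\ref{sec:open} lists open questions.

\section{Prefix complexity and the four distances}\label{sec:def}

Strings are binary and logarithms have base~2. Two strings are \emph{comparable} if one is a prefix of the other; this includes the case where they are equal. A \emph{machine} is a partial computable function $U(p,x)$. It is \emph{prefix-free} if, for each $x$, the programs $p$ for which $U(p,x)$ is defined are pairwise incomparable. It is \emph{prefix-stable} if $U(p,x)=y$ implies $U(q,x)=y$ for all extensions $q$ of~$p$.

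The complexity $\KP(y\cnd x)$ is the least $|p|$ with $U(p,x)=y$, for an optimal prefix-free machine~$U$. Prefix-stable machines give the same function up to $O(1)$, see~\cite[chapter 4]{usv}. The function $\E$ is upper semicomputable, and Kraft's inequality gives $\sum_y 2^{-\E(x,y)}\le1$ for all~$x$.

Given machines $U$ and $U'$, we say that $p$ \emph{links $x$ to $y$} if $U(p,x)=y$ and $U'(p,y)=x$, and we consider the least length of such a~$p$. The machines may be prefix-free or prefix-stable, and we may or may not require $U=U'$. In each of these 4 settings, some choice of machines minimizes this length up to $O(1)$. This defines the 4 \emph{prefix information distances}. Every prefix-free machine extends to a prefix-stable one. Thus, up to $O(1)$, the largest distance is the prefix-free one with $U=U'$, denoted by~$\D$. The smallest is the prefix-stable one with 2 machines, and it is still at least $\E-O(1)$.

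\medskip
\noindent
\textbf{Kraft--Chaitin lemma}~\cite{chaitin}. There is an algorithm that receives non-negative integers $j_1,j_2,\ldots$ with $\sum_i2^{-j_i}\le1$ one at a time, and answers each $j_i$ immediately with a string of length $j_i$, so that the answers are pairwise incomparable.

\medskip
\noindent
\textbf{Hoeffding's inequality}~\cite{hoeffding}. The average of $N$ independent $\{0,1\}$-valued random variables differs from its expectation by more than $\delta$ with probability at most $2\exp(-2\delta^2N)$.

\section{Proof of theorem~\ref{th:exact}}\label{sec:exact}

\subsection{Reduction to a game}

Fix $n\ge2$ and let $\ell=\lceil\log n\rceil+3$. Alice makes \emph{requests} $(\{x,y\},j)$, where $x$ and $y$ are different $n$-bit strings and the integer $j\ge3$ is called the \emph{level}. The \emph{size} of such a request is $2^{-(\ell+10j)}$. She may not repeat a request, and for each $x$, the requests that contain $x$ must have total size at most~$2^{-10}$.

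Bob answers each request of level $j$ immediately with a program of length $\ell+10j$. He wins if every 2 requests with a common string get incomparable programs.

\begin{lemma}\label{lem:game}
Theorem~\ref{th:exact} follows from a winning strategy for Bob that is computable uniformly in~$n$.
\end{lemma}

\begin{proof}
By section~\ref{sec:def}, we only need the upper bound for~$\D$. If $x=y$ or $n=1$, then $\D(x,y)=O(1)$, so we ignore these cases.

Let Alice approximate $\E$ from above and make the request $(\{x,y\},j)$ when she discovers that
\begin{equation}\label{eq:request}\tag{$*$}
  \E(x,y)+11\;\le\;\ell+10j .
\end{equation}
The requests for one pair have total size at most $2\cdot2^{-\E(x,y)-11}$. Summing over $y$ shows that she obeys the rules.

On input $(p,x)$, the machine $V$ simulates the game for $n=|x|$, and outputs $y$ if Bob answers some request $(\{x,y\},j)$ with~$p$. Since Bob wins, $V$ is well defined and prefix-free. Each answer $p$ to a request for $\{x,y\}$ satisfies $V(p,x)=y$ and $V(p,y)=x$. For the least $j\ge3$ that satisfies~\eqref{eq:request}, its length is at most $\max(\E(x,y)+20,\,\ell+30)$.
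\end{proof}

\subsection{The median rule}

Bob's strategy relies on the solution of a simpler problem. The edges of a graph arrive one by one, each with a finite \emph{list} (a set of items), and we must give each edge an item from its list when it arrives. The \emph{load} of an item at a vertex $v$ is the number of edges at $v$ that have received it so far. We want all loads to remain small.

\medskip
\noindent
\emph{The median rule for an edge with list $L$.} An endpoint $v$ \emph{accepts} $w\in L$ if at least half of the items of $L$ have a load at $v$ that is at least the load of~$w$ at~$v$. Give the edge the first item that both endpoints accept.

\medskip
\noindent
Such an item exists, because each endpoint accepts more than half of $L$: if it sorts $L$ by increasing load, it accepts the first $\lfloor\#L/2\rfloor+1$ items.

\begin{lemma}\label{lem:median}
Let $t$ be a positive integer and $\mu>0$. Assume that
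\begin{itemize}
\item each list has at least $\mu$ items,
\item the lists of 2 different edges with a common endpoint share at most $\mu/(2t)$ items,
\item each vertex has degree at most $t^2\mu/4$.
\end{itemize}
Then the median rule keeps all loads below $2t$.
\end{lemma}

\begin{proof}
Suppose that $2t$ edges at a vertex $v$ receive the same item~$w$. Call an item \emph{heavy} if its load at $v$ eventually reaches~$t$. When each of the last $t$ of these edges arrived, $w$ already had load at least $t$ at $v$, and yet $v$ accepted it. So each of their $t$ lists contains at least $\mu/2$ heavy items. By inclusion--exclusion, the number of heavy items is at least
\[
  t\cdot\frac{\mu}{2}\;-\;\binom t2\cdot\frac{\mu}{2t}\;>\;\frac{t\mu}{4}.
\]
Each heavy item is given to at least $t$ edges at $v$. Thus the degree of $v$ exceeds $t^2\mu/4$, a contradiction.
\end{proof}

\noindent
The principle that a high load can only arise from many fairly high loads is familiar from balanced allocations~\cite{abku}.

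\subsection{Winning strategy for Bob}

A \emph{seed of level $j$} is a string of length $\ell+9j$. Bob's programs consist of a seed followed by a $j$-bit tag. A string $x$ hashes the seed, and the hash value tells it where the program ends. The bits of the seed are not wasted, since the median rule makes them serve as most of the color of the edge.

\begin{lemma}\label{lem:hash}
There are functions $h_x$ for $x\in\{0,1\}^n$, computable uniformly in $n$ and $x$, that map seeds of each level $j\ge0$ to $j$-bit strings and have the following properties.
\begin{itemize}
\item[\textup{(a)}] If a seed $w$ is a prefix of a seed $w'$, then $h_x(w)$ is a prefix of $h_x(w')$.
\item[\textup{(b)}] For all distinct $x,y,z$ and all $a,b,c\in\{0,1\}^j$, the fraction of seeds $w$ of level $j$ with
\[
  h_x(w)=a,\qquad h_y(w)=b,\qquad h_z(w)=c
\]
lies between $\frac12\cdot8^{-j}$ and $\frac32\cdot8^{-j}$.
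\end{itemize}
\end{lemma}

\noindent
Property (b) is almost 3-wise independence, as studied in~\cite{naor}, and corresponds to the intersection sizes in~\cite{bauwens}. We prove the lemma in section~\ref{ss:hash}.

Each string $x$ groups the requests of level $j$ that contain it, in order of arrival, into \emph{batches} of $2^{\ell+9j-9}$ requests. The last batch may be incomplete. Thus a request $(\{x,y\},j)$ belongs to one batch of $x$ and one batch of~$y$. When $x$ opens a batch of level $j$, it gives the batch a $j$-bit \emph{name}. All names of $x$, of all levels, come from a single run of the Kraft--Chaitin algorithm, so they are pairwise incomparable. This algorithm applies: if $x$ occurs in $d_j$ requests of level $j$, the Kraft sum of its names is at most
\[
  \sum_{j\ge3}2^{-j}\Big(1+\frac{d_j}{2^{\ell+9j-9}}\Big)
  \;=\;\frac14+2^9\sum_{j\ge3}d_j2^{-(\ell+10j)}\;\le\;\frac14+\frac12 .
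\]

\medskip
\noindent
\emph{Bob's answer to a request $(\{x,y\},j)$.}
\begin{enumerate}
\item Let $a$ and $b$ be the names of its batches at $x$ and at~$y$. View the request as an edge between these 2 batches. Its list consists of all seeds $w$ of level $j$ with $h_x(w)=a$ and $h_y(w)=b$.
\item Choose a seed $w$ from this list by the median rule.
\item Answer $wu$, where $u$ is the first $j$-bit tag such that $wu$ has not yet been used in either batch.
\end{enumerate}

\noindent
\emph{A tag is always available.} We apply lemma~\ref{lem:median} to the graph formed by the batches and requests of level~$j$. Let $N=2^{\ell+9j}$ be the number of seeds of this level, and let
\[
  \mu=\tfrac12N4^{-j},\qquad t=2^{j-3}.
\]
The 3 assumptions hold.
\begin{itemize}
\item Summing (b) over $c$, for any third string $z$, shows that each list has at least $\mu$ seeds.
\item Two requests in the same batch of $x$ have the form $(\{x,y\},j)$ and $(\{x,z\},j)$ with $y\ne z$. By~(b), their lists share at most $2N8^{-j}=\mu/(2t)$ seeds.
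\item A batch contains at most $N/2^9=t^2\mu/4$ requests.
\end{itemize}
Hence the seed $w$ has been used fewer than $2t$ times in each of the 2 batches. This excludes fewer than $4t<2^j$ tags.

\medskip
\noindent
\emph{Bob wins.} Suppose that 2 requests containing $x$ get comparable programs $wu$ and $w'u'$. Then the seeds $w$ and $w'$ are comparable, and by (a), so are $h_x(w)$ and $h_x(w')$. These are the names of the batches of $x$ that contain the 2 requests, so it is the same batch. The 2 programs therefore have the same length and are equal, which step~3 forbids.

\medskip
\noindent
The strategy is computable uniformly in $n$. By lemma~\ref{lem:game}, theorem~\ref{th:exact} follows once we have the hash functions.

\subsection{Proof of the hashing lemma}\label{ss:hash}

We construct the functions level by level. At level 0, all values are the empty string. For a seed $w$ of level $j\ge1$, let $w^-$ be $w$ without its last 9 bits, and let $h_x(w)$ be $h_x(w^-)$ followed by one new bit. This guarantees~(a).

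For a tuple $\tau=(x,y,z,a,b,c)$ as in (b), let $f(\tau)$ be the fraction in question, and let $\tau^-$ be obtained by deleting the last bits of $a$, $b$ and~$c$. Fix the levels below $j$, and choose the new bits uniformly and independently for all $x$ and~$w$. Then $f(\tau)$ is an average of $2^{\ell+9j}$ independent indicator variables, and its expectation is $f(\tau^-)/8$. By Hoeffding's inequality with $\delta=2^{-4j-1}$, the bound
\begin{equation}\label{eq:step}\tag{$**$}
  \big|\,8^jf(\tau)-8^{j-1}f(\tau^-)\,\big|\;\le\;2^{-j-1}
\end{equation}
fails with probability at most $2\exp(-2^{\ell+j-1})\le2\exp(-4n2^j)\le2e^{-4(n+j)}$. There are at most $8^{n+j}$ tuples, and $2(8/e^4)^{n+j}<1$. So some choice of the new bits satisfies \eqref{eq:step} for all tuples, and we take the first such choice found by exhaustive search.

At level 0 we have $f=1$. Adding \eqref{eq:step} over the levels gives $|8^jf(\tau)-1|\le\frac14+\frac18+\cdots=\frac12$, which is~(b). This proves lemma~\ref{lem:hash} and theorem~\ref{th:exact}.\qed

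\section{Proof of theorem~\ref{th:gap}}\label{sec:gap}

Now we take Alice's side. We use the stars and the dirty strings of the proof in~\cite[section 5]{bauwens}, which incorporates simplifications by Shen and a method of accounting due to G\'acs~\cite{gacs}. Its nested stages are replaced by a single loop, in which the pigeonhole principle selects the program length.

\subsection{Strategy for Alice}

It suffices to bound the smallest distance from below, so fix optimal prefix-stable machines $U$ and $U'$ for this distance. Let $\lambda=\lfloor\log n\rfloor$, let $g$ be the largest integer with $g^22^g\le\lambda$, and put
\[
  M=2^{g+1},\qquad k=\lambda-\lceil\log\lambda\rceil-2,\qquad k_i=k-(M-i)(2g+2)\quad\text{for }i=0,\ldots,M.
\]
Then $g=\log\log n-O(\log\log\log n)$, $k_0=(1-o(1))\log n$, and $2k2^k\le n/2$. Let $n$ be large enough that $k_0>g\ge1$.

Alice maintains a set $Y$ of \emph{active} strings and a set $P$ of programs. Initially, $Y$ contains all $n$-bit strings that start with 1, and $P$ is empty. The $n$-bit strings that start with 0 serve as \emph{centers}. Her invariant is that for each $p\in P$ and each $y\in Y$, the program $p$ links some previously used center to~$y$.

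A string is \emph{dirty} if it is comparable with an element of $P$, and \emph{clean} otherwise. Let $\delta_i$ be the fraction of $k_i$-bit strings that are dirty. Prefixes of dirty strings are dirty, so $1\ge\delta_0\ge\dots\ge\delta_M\ge0$. Alice repeats the following round.
\begin{enumerate}
\item Choose the least $i\ge1$ with $\delta_{i-1}-\delta_i\le1/M$.
\item Split $Y$ into groups of $2^{k_i-g}$ strings. Join each group to its own unused center, forming a star, and give each new edge the weight $2^{g-k_i}$. Wait until, for each new edge, a $k_i$-bit program is found that links its center to its leaf.
\item In each star, select a leaf whose program has a clean prefix of length $k_{i-1}$. Let $p$ be a most frequent program among the selected leaves. Add $p$ to $P$, and replace $Y$ by exactly $4^{-k}\#Y$ of the selected leaves with program~$p$.
\end{enumerate}

\subsection{Why the strategy works}

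Assume that at the start of a round, $\#Y$ is a power of 2 and at least $4^k$. We check that step~3 can be carried out if it is reached. The programs of a star are different, since they map its center to different leaves. They are also clean: if the program of a leaf $y$ were comparable with some $q\in P$, then $U'(q,y)$ would be the new center, contrary to the invariant. Together with the dirty strings, they make up a fraction $\delta_i+2^{-g}>\delta_{i-1}$ of all $k_i$-bit strings. So one of these programs has a clean prefix of length~$k_{i-1}$. There are at least $2^{-k}\#Y$ stars and at most $2^k$ programs of length $k_i$, so enough selected leaves share the program~$p$. The invariant is preserved.

Each completed round with index $i$ makes a new $k_{i-1}$-bit string dirty. Hence at most $2^{k_{i-1}}$ such rounds are completed, and fewer than $2^k$ rounds in total. Since $2k2^k\le n-1$, our assumption on $\#Y$ holds in every round. A round uses at most $\#Y/2$ centers and at least halves $\#Y$, so the centers do not run out either.

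It follows that some round waits forever in step~2. Let $i$ be its index. For one of its edges $(x,y)$, no program of length $k_i$ links $x$ to~$y$. By prefix-stability, no shorter program does. Thus all 4 distances between $x$ and $y$ are at least $k_i-O(1)$.

On the other hand, the total weight at each used center is 1, and at each leaf it is at most
\[
  \sum_{r=1}^{M}\big(2^{k_{r-1}}+1\big)2^{g-k_r}\;\le\;M\cdot2^{1+g-(2g+2)}\;=\;1 .
\]
The weighted edges can be enumerated given $n$, and hence given either $x$ or~$y$. Applying the Kraft--Chaitin lemma at each string, we obtain $\E(x,y)\le k_i-g+O(1)$. This is the required gap.

Finally, $\D\le\E+O(\log\E)$ by~\cite[theorem 3.3]{bglvz}, so $\E(x,y)\ge k_0-O(\log\log n)$. Therefore $\E(x,y)=(1-o(1))\log n$.\qed

\section{Open questions}\label{sec:open}

Our 2 theorems determine the threshold up to a factor $1+o(1)$.

\begin{question}
Is there a function $f(n)\to\infty$ such that the equality of theorem~\ref{th:exact} holds whenever $\E(x,y)\ge\log n-f(n)$?
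\end{question}

\noindent
In~\cite[theorem 1.3]{bauwens}, the equality is extended to sets of $s$ strings, with precision $O(\log s)$ and threshold $(5s)^s\log n$. We have not reproven this extension. The median rule adapts to hypergraphs, but 2 sets may share several strings, and then our lists overlap too much.

\begin{question}
Can the median rule give a short proof for sets, or a smaller threshold?
\end{question}

\end{document}
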